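\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Picard groups of torus quotients of flag varieties]
{The Picard groups of Mumford's quotients for torus actions on flag varieties}
\author{Claude}
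\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group of Mumford's quotient of a flag variety $G/P$ by a maximal torus, or by any of its subtori, for every linearized ample line bundle. There is no restriction on the type of $G$ or on the characteristic. For the standard linearization we obtain a closed formula, and for $G/B$ we list all the ranks that occur. We also find the least power of the polarization that descends to the quotient. It equals the minimal period of the stretched weight multiplicity in the classical types, but not always in type $F_4$.
\end{abstract}

\maketitle

Let $G$ be a simply connected semisimple group of rank $r$ over an algebraically closed field $k$ of arbitrary characteristic, and let $T\subset B$ be a maximal torus and a Borel subgroup. A dominant weight $\chi$ determines a parabolic subgroup $P\supset B$ and an embedding of $X=G/P$ in $\mathbb P(V(\chi))$, where $V(\chi)$ is the Weyl module. Fix a subtorus $S\subset T$, the main case being $S=T$. Twisting the standard linearization of $\mathcal O(1)$ by a rational character $\nu$ of $S$, we obtain an open set $X^{ss}$ and Mumford's quotient
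$$\pi:X^{ss}\longrightarrow Y=X^{ss}/\!\!/S.$$
The purpose of this paper is to compute the group $\Pic(Y)$ for all $G$, $\chi$, $S$ and $\nu$.

We use semistability in the following form, given by the Hilbert--Mumford criterion. Restriction of characters from $T$ to $S$ is denoted by $\res$.

\begin{definition}
The support $\supp(x)$ of a point $x\in X$ is the convex hull of the $T$-weights of a vector representing $x$. The point is semistable if $\nu\in\res\supp(x)$, and stable if $\nu$ is an interior point of this polytope.
\end{definition}

V.~S.~Zhgoon \cite[Theorem 3.1]{Z1} expressed the rank of $\Pic(Y)$ as the dimension of the solution space of a system of linear conditions. He assumed that $P=B$, $S=T$, $\nu=0$, that the characteristic is zero, and that $G$ has no factors of type $A$, and he proposed to study the other linearizations. Type $A$, again for $\nu=0$, is treated in \cite{Z2}. For $\nu=0$, the weights $\chi$ with $X^{ss}=X^s$ are described in \cite{St,KP}, and S.~Kumar \cite{Ku} found the lattice $\Gamma$ of those $\chi$ for which $\mathcal O(1)$ itself descends to $Y$. In type $A$ the descent was obtained earlier by B.~Howard \cite{Ho}. Picard numbers of quotients for generic linearizations are studied in a general setting in \cite{Ma}. Recently L.~Barban, M.~Bianco and L.~E.~Sol\'a Conde \cite{BBS} constructed a geometric quotient of $G/B$ of Picard number $2r$ that contracts rationally onto all the others, for $G$ simple and not of type $A_1,A_2$. The descent of the polarization for $\nu\ne0$ is stated as an open problem by M.~Besson, S.~Jeralds and J.~Kiers \cite[\S4]{BJK}. They also ask whether it governs the minimal period of the stretched weight multiplicities.

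In the first part we find the unstable divisors, and in the second the stabilizers of the semistable points. In the third part we combine them into an explicit presentation of $\Pic(Y)$ over $\Z$ (Theorem \ref{main}). As in \cite{Z1,Ku}, the link between stabilizers and line bundles is Kempf's descent lemma.

In the fourth part we solve the resulting equations for $S=T$, $\nu=0$ and simple $G$. Let $F_\chi$ be the intersection of the hyperplanes that are spanned by roots and contain $\chi$. If there is such a hyperplane, then
$$\Pic(Y)\cong\Gamma\cap F_\chi\cap\Pic(G/P).$$
We then determine exactly which ranks occur for $G/B$. Outside types $A_1$ and $A_2$, every value from $1$ to $2r$ occurs for some linearization, while the standard one never gives $r,\dots,2r-1$. The fifth part applies the main theorem to the questions of \cite{BJK}.

\medskip
{\bf Notations and conventions.}
\medskip

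$\Xi$ is the character lattice of $T$, $\Delta$ the root system, $Q$ the root lattice, $W$ the Weyl group, and $(\cdot,\cdot)$ an invariant scalar product on $\Xi_\Q$.

$\alpha_i$, $s_i$, $\varpi_i$ are the simple roots, the simple reflections and the fundamental weights, numbered as in \cite{Bou}, and $\rho=\sum\varpi_i$.

$\xi_i(\beta)$ is the coefficient of $\alpha_i$ in $\beta\in\Xi_\Q$, and $m_i=\max_{\alpha\in\Delta}\xi_i(\alpha)$. For simple $G$ the highest root is $\theta=\sum m_i\alpha_i$.

A \emph{root sublattice} is a subgroup $M\subset Q$ generated by roots. The Weyl group of $\Delta\cap M$ is denoted by $W_M$. Examples are
$$Q_i=\{\beta\in Q:\xi_i(\beta)=0\},\qquad \widehat Q_i=\{\beta\in Q:\xi_i(\beta)\in m_i\Z\}.$$
Their Weyl groups are denoted by $W_i$ and $\widehat W_i$. They correspond to deleting the vertex $i$ from the ordinary and from the extended Dynkin diagram.

$I=\{i:(\chi,\alpha_i)>0\}$, and $\Xi_P=\bigoplus_{i\in I}\Z\varpi_i\cong\Pic(X)$.

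The group $\Pic_S(X)$ of linearized line bundles is identified with $\Xi_P\oplus\Xi(S)$. The pair $(\lambda,\mu)$ corresponds to $L_{\lambda,\mu}=(G\times^Pk_{-\lambda})\otimes k_\mu$. For dominant $\lambda$, its invariant sections are the linear forms on the weight space $V(\lambda)_\mu$.

$\cP=\Conv(W\chi)$. We always assume $\nu\in\res\cP$, since otherwise $X^{ss}$ is empty. Stabilizers are understood as group schemes.

\section{The unstable divisors in $G/P$}

The variety $X$ is covered by the charts $\Omega_w=wB^-P/P$, $w\in W$. Apply to the point $wP$ the product, in a fixed order, of the root subgroups $U_\alpha$ with $(\alpha,w\chi)<0$. This identifies $\Omega_w$ with a $T$-module whose weights are these roots. They lie in an open half-space, so $wP$ belongs to the closure of every $T$-orbit in $\Omega_w$.

The following lemma is standard.

\begin{lemma}\label{supp}
Let $Z\subset X$ be closed, irreducible and $T$-stable, and put $\supp(Z)=\Conv\{w\chi:wP\in Z\}$. Then $\supp(x)\subset\supp(Z)$ for all $x\in Z$, with equality for general $x$. In particular, $Z$ meets $X^{ss}$ iff $\nu\in\res\supp(Z)$.
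\end{lemma}

\begin{proof}
A vertex of $\supp(x)$ is the weight of a $T$-fixed limit of $x$ under a one-parameter subgroup, and this limit lies in $Z$. If $wP\in Z$, then the coordinate of weight $w\chi$ is nonzero at a general point of $Z$.
\end{proof}

For $i\in I$ and $\gamma=v\varpi_i\in W\varpi_i$, let $D_\gamma=v\overline{B^-s_iP/P}$. This prime divisor is the zero divisor of the coordinate of weight $\gamma$ on $V(\varpi_i)$. Hence its class in $\Pic_S(X)$ is
$$[D_\gamma]=(\varpi_i,\res\gamma),$$
and it contains $wP$ iff $w\varpi_i\neq\gamma$. The complement of $\Omega_v$ is $\bigcup_{i\in I}D_{v\varpi_i}$. Let $\cD$ be the set of all $\gamma$ with $D_\gamma\cap X^{ss}=\emptyset$. By Lemma \ref{supp},
\begin{equation}\label{DS}
\cD=\bigcup_{i\in I}\bigl\{\gamma\in W\varpi_i:\ \nu\notin\res\Conv\{w\chi:w\varpi_i\ne\gamma\}\bigr\}.
\end{equation}

For $G/B$, the first assertion below is close to the description of the Bia\l ynicki-Birula cells of codimension one in \cite[\S3]{BBS}.

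\begin{proposition}\label{div}
Every prime divisor disjoint from $X^{ss}$ is one of the $D_\gamma$. If $S=T$, then
\begin{equation}\label{DT}
\cD=\bigcup_{i\in I}\{\gamma\in W\varpi_i:\ (\nu,\gamma)>(s_i\chi,\varpi_i)\}.
\end{equation}
\end{proposition}

\begin{proof}
Such a divisor $D$ is a component of $X\setminus X^{ss}$, so it is $T$-stable. By Lemma \ref{supp}, there is a one-parameter subgroup $\eta$ of $S$ with $\langle w\chi,\eta\rangle<\langle\nu,\eta\rangle$ for all $wP\in D$. Choose $v\in W$ such that $v^{-1}\eta$ is dominant. The maximum of $\eta$ on $\cP$ is attained at $v\chi$ and is at least $\langle\nu,\eta\rangle$. Thus $vP\notin D$. It follows that $D\cap\Omega_v=\emptyset$, and $D=D_{v\varpi_i}$ for some $i\in I$.

Let $S=T$. Since $vs_iP\in D$ and $v^{-1}\eta$ is dominant, we have $(s_i\chi-v^{-1}\nu,\varpi_j)<0$ for some $j$. For $j\ne i$ this number equals $(\chi-v^{-1}\nu,\varpi_j)$, which is nonnegative because $\nu\in\cP$. So $j=i$, and we obtain the inequality in \eqref{DT}.

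Conversely, suppose that $\gamma$ satisfies this inequality. Every element of $W\varpi_i$ other than $\varpi_i$ is obtained from $s_i\varpi_i=\varpi_i-\alpha_i$ by subtracting simple roots. Hence for $wP\in D_\gamma$ we have
$$(w\chi,\gamma)=(\chi,w^{-1}\gamma)\leqslant(\chi,s_i\varpi_i)<(\nu,\gamma),$$
and $\nu\notin\supp(D_\gamma)$.
\end{proof}

\begin{proposition}\label{exact}
The classes $[D_\gamma]$, $\gamma\in\cD$, are linearly independent, and
$$\Pic_S(X^{ss})\cong\Pic_S(X)\Big/\bigoplus_{\gamma\in\cD}\Z[D_\gamma].$$
\end{proposition}

\begin{proof}
A line bundle on $X^{ss}$ extends to the smooth variety $X$, where it can be linearized. Two linearizations on $X^{ss}$ differ by a character. So the restriction map is surjective. A bundle lies in its kernel iff it has an invariant rational section without zeros or poles on $X^{ss}$. By Proposition \ref{div}, the kernel is therefore generated by the $[D_\gamma]$, $\gamma\in\cD$.

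If $\sum n_\gamma[D_\gamma]=0$, then $\sum n_\gamma D_\gamma$ is the divisor of an invariant function that is regular on $X^{ss}$. This function is constant because $Y$ is projective.
\end{proof}

Denote by $\iota$ the largest number of pairwise orthogonal simple roots. We shall see in Theorem \ref{range} that the following bound is sharp.

\begin{proposition}\label{bound}
If $S=T$, then $|\cD|\leqslant r+\iota$.
\end{proposition}

\begin{proof}
Let $\gamma\in W\varpi_i$ and $\gamma'\in W\varpi_j$ belong to $\cD$, and let $\alpha$ be a root with $(\gamma,\alpha)<0<(\gamma',\alpha)$. We claim that $\gamma'=\gamma+\alpha$. Indeed, $\gamma+\alpha$ is a weight of $V(\varpi_i)$, and $\gamma'-\alpha$ is a weight of $V(\varpi_j)$. So there are nonzero effective invariant divisors $E,E'$ of classes $(\varpi_i,\gamma+\alpha)$ and $(\varpi_j,\gamma'-\alpha)$. Then $E+E'-D_\gamma-D_{\gamma'}$ is the divisor of an invariant function regular on $X^{ss}$, so it is zero. As $[E]\ne[D_\gamma]$, we get $E=D_{\gamma'}$, which proves the claim.

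We may assume that $\nu$ is dominant. Let $A$ be the set of those $l$ for which $(\gamma,\alpha_l)<0$ for some $\gamma\in\cD$. In this situation $s_l\gamma\in\cD$ by \eqref{DT}. By the claim, $\gamma$ and $s_l\gamma$ are the only elements of $\cD$ not orthogonal to $\alpha_l$. Hence $\cD$ has at most $|A|$ nondominant elements. Putting $A'=\{l:\varpi_l\in\cD\}$, we obtain
$$|\cD|\leqslant|A|+|A'|\leqslant r+|A\cap A'|.$$
For $l\in A\cap A'$, the two elements of $\cD$ not orthogonal to $\alpha_l$ are $\varpi_l$ and $s_l\varpi_l$. If $j$ is another element of $A\cap A'$, then $0=(s_j\varpi_j,\alpha_l)=-(\alpha_j,\alpha_l)$. Thus $|A\cap A'|\leqslant\iota$.
\end{proof}

\section{The stabilizers of semistable points}

The description of stabilizers by root subsystems appears in \cite[\S8]{GHK} and \cite[\S3]{Ku}. We need it together with the positions of the corresponding polytopes.

For a root sublattice $M$, let $T_M\subset T$ be the subgroup scheme with character group $\Xi/M$. Let $G_M$ be the reductive subgroup generated by $T$ and the $U_\alpha$ with $\alpha\in\Delta\cap M$. For $w\in W$ put $Z_{M,w}=G_MwP/P$.

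\begin{definition}
The pair $(M,w)$ is \emph{admissible} if $\nu\in\res\Conv(W_Mw\chi)$.
\end{definition}

\begin{proposition}\label{stab}
The variety $Z_{M,w}$ is closed and irreducible, and it meets $X^{ss}$ iff $(M,w)$ is admissible. The group $T_M$ fixes it pointwise, and $S\cap T_M$ acts on the fibers of $L_{\lambda,\mu}$ over it by the character $\mu-\res(w\lambda)$. Every point $x\in X$ lies in some $Z_{M,w}$ with $T_x=T_M$.
\end{proposition}

\begin{proof}
The point $wP$ is fixed by a Borel subgroup of $G_M$. So its orbit is closed, and the $T$-fixed points of the orbit form the set $W_MwP$. The first assertion now follows from Lemma \ref{supp}. The second holds at the point $wP$, and hence on the whole orbit, because $T_M$ is central in $G_M$.

Finally, let $x\in\Omega_w$. Take for $M$ the lattice generated by the weights of the nonzero components of $x$ in the $T$-module $\Omega_w$. Then $T_x=T_M$ and $x\in Z_{M,w}$.
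\end{proof}

The next lemma, in the spirit of Borel and de Siebenthal, reduces all root sublattices to the two families $Q_i$ and $\widehat Q_i$.

\begin{lemma}\label{lattice}
Every root sublattice $M\neq Q$ is an intersection of $W$-translates of the lattices $Q_i$ and $\widehat Q_i$.
\end{lemma}

\begin{proof}
The lattice $M$ splits along the components of $\Delta$, so we may assume that $\Delta$ is irreducible. Given $\beta\in Q\setminus M$, we look for a translate that contains $M$ but not $\beta$. Choose roots $\beta_1,\dots,\beta_n$ that form a basis of $\Xi_\Q/\Q M$.

Suppose $\beta\notin\Q M$. Then $M$ and some $n-1$ of the $\beta_j$ span a hyperplane not containing $\beta$. A hyperplane spanned by roots is a $W$-translate of some $\ker\xi_i$ \cite[VI.1.7]{Bou}, and we are done.

Suppose $\beta\in\Q M$. Then $\beta$ does not belong to the lattice $M'=M\oplus\bigoplus\Z\beta_j$, which has rank $r$. Choose a rational linear form $\eta$ with $\eta(M')\subset\Z$ and $\eta(\beta)\notin\Z$. It is integral on $r$ independent roots, so it is a vertex of an alcove. The affine Weyl group takes it to a nonzero vertex of the fundamental alcove, that is, to some $\xi_i/m_i$ \cite[VI.2.2]{Bou}. Therefore $Q\cap\eta^{-1}(\Z)$ is a $W$-translate of $\widehat Q_i$. It contains $M$ but not $\beta$.
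\end{proof}

\section{The calculation of $\Pic(Y)$}

\begin{theorem}\label{main}
The group $\Pic(Y)$ is free abelian, and $\pi^*$ induces an isomorphism
$$\Pic(Y)\cong K\Big/\bigoplus_{\gamma\in\cD}\Z[D_\gamma],$$
where the set $\cD$ and the lattice $K\subset\Xi_P\oplus\Xi(S)$ are as follows.

{\rm(i)} Let $S=T$. Then $\cD$ is given by \eqref{DT}, and $K$ consists of the pairs $(\lambda,\mu)$ with $\lambda-\mu\in Q$ such that, for $1\leqslant i\leqslant r$ and $u,v\in W$,
\begin{align}
\xi_i(u\lambda-v\mu)&=0&&\text{whenever }v\nu\in\Conv(W_iu\chi),\label{eq}\\
\xi_i(u\lambda-v\mu)&\in m_i\Z&&\text{whenever }v\nu\in\Conv(\widehat W_iu\chi).\label{cong}
\end{align}

{\rm(ii)} Let $S$ be arbitrary. Then $\cD$ is given by \eqref{DS}, and $K$ consists of the pairs $(\lambda,\mu)$ such that $\res(w\lambda)-\mu\in\res M$ for all admissible $(M,w)$.

The bundle $L_{\lambda,\mu}$ descends to $Y$ iff $(\lambda,\mu)\in K$.
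\end{theorem}

\begin{remark}\label{test}
If $w\chi$ and $\nu$ are dominant for $\Delta^+\cap M$, then $\nu\in\Conv(W_Mw\chi)$ iff $w\chi-\nu$ is a nonnegative combination of $\Delta^+\cap M$. Conditions \eqref{eq} and \eqref{cong} depend only on the cosets of $u,v$ under $W_i$ and $\widehat W_i$ respectively. So each hypothesis amounts to checking the signs of $r$ numbers. The rank of $\Pic(Y)$ is $\rk K-|\cD|$, and it is not affected by \eqref{cong}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By Kempf's lemma (see \cite{KKV}), $\pi^*$ identifies $\Pic(Y)$ with the group of those $L\in\Pic_S(X^{ss})$ for which every stabilizer $S_x$ acts trivially on the fiber $L_x$. We recall why this holds in any characteristic. Necessity is clear, and $\pi^*$ is injective since $(\pi_*\pi^*L')^S=L'$. Conversely, suppose that the stabilizers act trivially. Let $y$ be a point of an affine open set $U\subset Y$, and let $O\cong S/S_x$ be the closed orbit over $y$. Then $L|_O$ has a nowhere vanishing invariant section. By complete reducibility it extends to an invariant section on the affine variety $\pi^{-1}(U)$. The zero set of the extension is invariant and disjoint from $O$, so its image in $U$ is closed and misses $y$. Thus $L$ is equivariantly trivial over the preimages of the members of an open cover of $Y$, and it descends.

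The character group of $S\cap T_M$ is $\Xi(S)/\res M$. Proposition \ref{stab} therefore shows that $L_{\lambda,\mu}$ descends iff $(\lambda,\mu)$ belongs to the lattice $K$ described in (ii). Together with Proposition \ref{exact}, this gives the isomorphism.

Let $S=T$. The pair $(Q,1)$ is admissible and gives $\lambda-\mu\in Q$. If $(M,w)$ is admissible and $M\subset M'$, then $(M',w)$ is admissible. So, by Lemma \ref{lattice}, it is enough to impose the remaining conditions for $M=v^{-1}Q_i$ and $M=v^{-1}\widehat Q_i$. With $u=vw$, these are \eqref{eq} and \eqref{cong}.

It remains to exclude torsion. Let $\widetilde X$ be the normalization of the closure of the graph of $\pi$ in $X\times Y$. Its divisor class group is an extension of $\Pic(X)$ by the free group on the exceptional divisors, so it is torsion free. Since $S$ is connected and $X$ is normal, $Y$ is normal and $k(Y)$ is algebraically closed in $k(X)$. Hence the direct image of $\mathcal O_{\widetilde X}$ is $\mathcal O_Y$, and $\Pic(Y)$ embeds in $\Pic(\widetilde X)$.
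\end{proof}

\section{The standard linearization and the possible ranks}

From now on $G$ is simple, $\chi\ne0$ and $S=T$. We call an intersection of hyperplanes spanned by roots a \emph{flat}, the whole space $\Xi_\Q$ being included. Let $F_\chi$ be the smallest flat containing $\chi$, and put
$$\Gamma=\bigcap_{w\in W}\bigcap_{i=1}^rw\widehat Q_i.$$
By Lemma \ref{lattice}, $\Gamma$ is the intersection of all root sublattices of rank $r$. It is computed in \cite[Theorem 3.10]{Ku}:
$$
\begin{array}{c|c|c|c|c|c|c}
A_r&B_r\ (r\geqslant3)&C_r\ (r\geqslant2),\ D_4&D_r\ (r\geqslant5)&E_6&E_7&E_8\\ \hline
Q&2Q&2\Xi&2Q+2\Z\varpi_1&6\Xi&12\Xi&60\Xi
\end{array}
$$
It has the basis $6\alpha_1,2\alpha_2$ in type $G_2$, and $6\alpha_1,6\alpha_2,12\alpha_3,12\alpha_4$ in type $F_4$.

\begin{theorem}\label{standard}
Let $\nu=0$.

{\rm(i)} If $F_\chi\ne\Xi_\Q$, then $\Pic(Y)\cong\Gamma\cap F_\chi\cap\Xi_P$. In particular, for $P=B$ its rank is $\dim F_\chi$.

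{\rm(ii)} If $F_\chi=\Xi_\Q$ and we are not in case {\rm(iii)}, then $\Pic(Y)$ has rank $r+|I|$ and
$$\Pic(Y)\cong\{(\lambda,\mu)\in\Xi_P\oplus\Xi:\ \lambda-\mu\in\Gamma,\ \ \langle\mu,\alpha_i^\vee\rangle\alpha_i\in\Gamma\text{ for all }i\}.$$

{\rm(iii)} Let $G$ be of type $A_r$ and $\chi=(x_1\geqslant\dots\geqslant x_{r+1})$ with $\sum x_j=0$. If $x_2<0$ or $x_r>0$, then $\Pic(Y)\cong\Z^{|I|-1}$.
\end{theorem}

For the full flag variety of type $A$, compare \cite{Z2}.

\begin{proof}
The polytope $\Conv(W_Mw\chi)$ lies in $w\chi+\Q M$, and the average of its vertices is orthogonal to $M$. So it contains $0$ iff $w\chi\in\Q M$. Thus \eqref{cong} is imposed for all $i,u,v$, and \eqref{eq} is imposed for all $v$ whenever $\xi_i(u\chi)=0$. This means that
$$K=\{(\lambda,\mu)\in\Xi_P\oplus\Xi:\ \lambda-w\mu\in\Gamma\cap F_\chi\text{ for all }w\in W\}.$$

Let $F_\chi\ne\Xi_\Q$ and $(\lambda,\mu)\in K$. The differences $w\mu-w'\mu$ span a $W$-stable subspace of $F_\chi$. As $\Xi_\Q$ is irreducible, this subspace is zero, and so $\mu=0$. The classes $(\varpi_i,\gamma)$ of the unstable divisors lie in $K$ and have $\gamma\ne0$, so $\cD$ is empty. This proves (i).

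Let $F_\chi=\Xi_\Q$. Since $\Gamma$ is $W$-stable and $W$ is generated by the $s_i$, the lattice $K$ is the one displayed in (ii). It remains to find $\cD$. By \eqref{DT}, it is the union of the orbits $W\varpi_i$ with $(\chi,\varpi_i-\alpha_i)<0$. This inequality forces $\xi_i(\varpi_i)<1$, which by the tables of \cite{Bou} happens only in type $A_r$ for $i=1,r$. There the inequality reads $x_2<0$ and $x_r>0$ respectively. For $r\geqslant2$ these conditions exclude each other. So $\cD$ is empty outside case (iii). In case (iii) we have $|\cD|=r+1$, and $F_\chi=\Xi_\Q$ by the previous paragraph. The rank is then $r+|I|-(r+1)$.
\end{proof}

The hyperplanes spanned by roots are those orthogonal to the weights $w\varpi_i$. In the usual coordinates they are $\sum_{j\in J}x_j=0$ in type $A$. In types $B$ and $C$ they are $\sum c_jx_j=0$ with $c_j\in\{0,\pm1\}$. In type $D$ one has the same equations, except those with exactly one zero coefficient.

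\begin{example}
Let $G$ be of type $B_4$ and $\chi=(20,10,9,1)$. The only such equations satisfied by $\chi$ are $x_2=x_3+x_4$ and $x_1=x_2+x_3+x_4$. Since $\Gamma=2\Z^4$, the group $\Pic(Y)$ has the basis $(4,2,2,0)$, $(4,2,0,2)$. Its rank was found in \cite[Example 3.4]{Z1}.
\end{example}

\begin{theorem}\label{range}
Let $X=G/B$, where $G$ is not of type $A_1$ or $A_2$. The set of values taken by $\rk\Pic(Y)$ is:

{\rm(i)} $\{1,\dots,2r\}$, as $(\chi,\nu)$ runs over the linearizations having stable points;

{\rm(ii)} $\{r-\iota,\dots,2r\}$, as $(\chi,\nu)$ runs over those with $X^{ss}=X^s$;

{\rm(iii)} $\{d:d_0\leqslant d\leqslant r-1\}\cup\{2r\}$, as $\chi$ varies and $\nu=0$. Here $d_0=2$ in types $A_3,A_4,A_5,A_6,B_2,B_3,C_3,D_4,G_2$, and $d_0=1$ in all the other types.
\end{theorem}

\begin{proof}
(i), (ii). If there are stable points, then $\dim Y=|\Delta^+|-r>0$, so the rank lies between $1$ and $2r$. The equality $X^{ss}=X^s$ means that all admissible $M$ have rank $r$, that is, $\rk K=2r$. The lower bound in (ii) thus follows from Proposition \ref{bound}. In constructing examples we may use rational $\chi$, since $(\chi,\nu)$ can be rescaled.

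The roots of heights $2$ and $3$ span $\Xi_\Q$ under our assumption on the type. So we can choose linearly independent positive roots $\beta_1=\theta,\beta_2,\dots,\beta_r$, none of them simple. Fix $1\leqslant j\leqslant r$. Let $M$ be generated by $\beta_1,\dots,\beta_j$, and let $\tau$ be a combination of these roots with positive coefficients. Take any $\chi$ with
$$\chi_i:=\langle\chi,\alpha_i^\vee\rangle>\max(0,\langle\tau,\alpha_i^\vee\rangle)\quad\text{for all }i,$$
and put $\nu=\chi-\tau$. Then $\nu$ is dominant and interior to $\cP$, and $(M,1)$ is admissible by Remark \ref{test}. Hence $K$ lies in the space $E=\{(\lambda,\mu):\lambda-\mu\in\Q M\}$. Our pairs $(\chi,\nu)$ form an open subset of $E$, and each of them satisfies all the equations \eqref{eq} that it imposes. For a general pair these equations therefore hold on all of $E$, and $\rk K=r+j$.

The roots $s_i\beta_l$ are positive, so $(s_i\tau,\varpi_i)\geqslant0$. For $\gamma\in W\varpi_i$, $\gamma\ne\varpi_i$, we get
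$$(\nu,\gamma)\leqslant(\nu,s_i\varpi_i)\leqslant(s_i\chi,\varpi_i).$$
Thus $\cD=\{\varpi_i:\chi_i>\xi_i(\tau)\}$. Taking all $\chi_i$ large gives rank $j$. If $j=r$, then $\xi_i(s_i\tau)>0$, that is, $\xi_i(\tau)>\langle\tau,\alpha_i^\vee\rangle$. Each $\chi_i$ can then be chosen on either side of $\xi_i(\tau)$. This gives the ranks $r,\dots,2r$ with $X^{ss}=X^s$.

Keep $j=r$, and let $\alpha_i$, $i\in A$, be pairwise orthogonal. Put $\tau'=\tau+n\sum_{i\in A}\alpha_i$ with $n$ large. Then $\xi_i(s_i\tau')$ is negative for $i\in A$ and positive otherwise. Take $\nu$ far from the walls of the dominant chamber, put $\chi=\nu+\tau'$, and move the pair slightly into general position. By \eqref{DT}, $\cD$ consists of all the $\varpi_i$ and of the $s_i\varpi_i$ with $i\in A$. The rank is $r-|A|$.

(iii). Call a flat \emph{regular} if it contains a regular weight. Up to $W$, the regular flats are exactly the $F_\chi$ with $\chi$ strictly dominant. A proper flat lies in a flat of dimension one greater, so the dimensions of the regular flats form an interval $[d_0,r]$. Case (ii) of Theorem \ref{standard} occurs in every type under consideration, and case (iii) gives rank $r-1\geqslant2$. So it remains to compute $d_0$. We first exhibit regular flats of dimension one.

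For $B_r$ and $C_r$, $r\geqslant4$, take $x_j=j$. The equations $x_1+x_j=x_{j+1}$ $(2\leqslant j<r)$ and $x_1+x_4=x_2+x_3$ cut out the line through this weight. For $D_r$, $r\geqslant5$, take $(1,\dots,r-1,0)$. Use $x_r=0$ and the previous equations for the first $r-1$ coordinates, adding $x_r$ to the last of them when $r=5$. For $A_r$, $r\geqslant7$, take the coordinates $\pm1,\dots,\pm n$, together with $0$ if $r$ is even. The zero-sum pairs reduce this case to $B_n$ with $n\geqslant4$.

For $F_4$, take $(5,3,2,1)$ and the equations $x_1=x_2+x_3$, $x_2=x_3+x_4$, $2x_3=x_2+x_4$. The first two come from $B_4\subset F_4$. The normal vector of the third is conjugate to $\varpi_2=(2,1,1,0)$.

For $E_6,E_7,E_8$, take $\rho$. Here $\theta=\varpi_l$ for an end vertex $l$ of the diagram, and $W$ is transitive on the pairs of roots at angle $60^\circ$. So, for adjacent $i$ and $j$, the vector $\alpha_i-\alpha_j$ is conjugate to $\theta+(\theta-\alpha_l)$, which is the fundamental weight of the neighbor of $l$. These vectors span $\rho^\perp$.

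We turn to the listed exceptions. In $B_2$ and $G_2$ every root is orthogonal to another root, so no proper flat is regular. In $B_3$ and $C_3$, a weight $x_1>x_2>x_3>0$ can satisfy only $x_1=x_2+x_3$. In $D_4$ we may assume $x_1>x_2>x_3>x_4\geqslant0$. The possible equations are $x_4=0$ and $x_1-x_2-x_3\pm x_4=0$. They have rank two and hold at $(3,2,1,0)$.

For $A_3,\dots,A_6$, regular flats of dimension two are given by the coordinates $\pm1,\pm2$ and $\pm1,\pm2,\pm3$, with or without an extra $0$. We must show that $n$ distinct numbers with zero sum, $4\leqslant n\leqslant7$, satisfy at most $n-3$ further independent equations $\sum_Jx_j=0$. A zero coordinate adds one equation to those satisfied by the other numbers. So it suffices to treat nonzero numbers, with $3\leqslant n\leqslant7$.

Passing to complements, we may take $|J|\leqslant n/2$. Zero-sum pairs are disjoint, which settles $n\leqslant5$. Two zero-sum triples cannot share two elements. For $n=6$ they must therefore be complementary, so the triples give at most one equation, while the pairs give at most two.

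Let $n=7$. Each of the following would force a zero coordinate: three pairs; two disjoint triples; three triples with a common element. Four triples would then cover six elements twice each, and the seventh would vanish. So there are at most two pairs and three triples. If there are two pairs, the complement of their union is one of the triples, and its equation is redundant. In all cases there are at most four independent equations.
\end{proof}

\section{Descent and the periods of weight multiplicities}

In this part $k=\C$. We assume that $(\chi,\nu)$ is \emph{primitive} in the sense of \cite{BJK}: the weight $\nu$ is dominant and all $\xi_i(\chi-\nu)$ are positive integers. In particular, $\nu$ is interior to $\cP$. Put
$$L=L_{\chi,\nu},\qquad h(N)=\dim V(N\chi)_{N\nu},$$
and let $e$ be the least positive integer such that $L^e$ descends to $Y$. By \cite[\S3]{BJK}, the function $h$ is a quasi-polynomial having $e$ as a period. In \cite[\S4]{BJK} it is asked how to find $e$, and whether $e$ is the minimal period.

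\begin{theorem}\label{period}
{\rm(i)} The number $e$ is the least common denominator of the fractions $\xi_i(u\chi-v\nu)/m_i$, taken over all $i,u,v$ with $v\nu\in\Conv(\widehat W_iu\chi)$.

{\rm(ii)} If $G$ is of classical type, then $e$ is the minimal period of $h$.

{\rm(iii)} Let $G$ be of type $F_4$, and let
$$\chi=13\varpi_1+13\varpi_2+70\varpi_3+4\varpi_4,\qquad\nu=2\varpi_1+47\varpi_2+45\varpi_4.$$
Then $e$ is divisible by $3$, but $4$ is a period of $h$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
The pair $(\chi,\nu)$ satisfies \eqref{eq} automatically, so (i) follows from Theorem \ref{main}. In classical types $m_i\leqslant2$. We may therefore assume that $e=2$ and that the type is $B$, $C$ or $D$, and we must show that $h$ is not a polynomial.

The torus $\overline T=\operatorname{Hom}(Q,\C^*)$ acts on $L$. Let $\Sigma\subset Y$ be the image of the set of semistable points whose stabilizer acts nontrivially on the fiber of $L$. It is nonempty, and it is closed by Proposition \ref{stab}. We first show that \emph{every irreducible component of $\Sigma$ meets $\pi(X^s)$.}

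Let $y\in\Sigma$, and let $Tx$ be the closed orbit over $y$. Choose $(M,w)$ with $x\in Z_{M,w}$ and $T_x=T_M$, and put $\psi=w\chi$. An element fixing a point acts by the same scalar on all fibers over the closure of its orbit. So $T_x$ acts nontrivially on $L_x$, and $\psi-\nu\in\Q M\setminus M$. Since the orbit is closed, $\nu$ lies in the relative interior of $\supp(x)$. The affine span of this polytope is $\psi+\Q M$.

Use the standard basis $\eps_j$ of $\Z^r\supset Q$, and join two indices $j,l$ if $M$ contains a root $\pm\eps_j\pm\eps_l$. For a connected component of this graph there are two possibilities. Either $2\eps_j\in M$ for all its indices $j$. Or, after sign changes, the roots of $M$ supported on it are exactly the differences $\eps_j-\eps_l$, and then they generate a direct summand of $\Z^r$. Let $J$ be the union of the components of the first kind. The part of $\psi-\nu$ supported outside $J$ belongs to $M$, so the part supported on $J$ does not. Hence there is a character $t:\Z^J\to\{\pm1\}$ that is trivial on $M\cap\Z^J$ and equals $-1$ on the latter part.

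Choose $j_0\in J$ with $|\psi_{j_0}|$ maximal, and extend $t$ by $t(\eps_j)=t(\eps_{j_0})$ for $j\notin J$. Then $t(M)=1$ and $t(\psi-\nu)=-1$. Let $M'\supset M$ be generated by the roots in $\ker t$. A root $\alpha$ lying neither in $\Q M$ nor in $M'$ has the form $\pm\eps_j$ or $\pm\eps_j\pm\eps_l$, with $j\notin J$ and $l\in J$. For such $\alpha$, a suitable root $\alpha'=\pm\eps_j\pm\eps_{j_0}$ satisfies
\begin{equation}\label{replace}
\alpha'\in M',\qquad\alpha'-\alpha\in\Q M,\qquad(\alpha',\psi)\geqslant(\alpha,\psi).
\end{equation}

Suppose that a linear form $\eta$ attains its maximum on $\Conv(W_{M'}\psi)$ at $\nu$. Then $\eta$ is constant on $\supp(x)$, so $\eta(M)=0$ and $\eta(\psi)=\eta(\nu)$. Comparing $\psi$ with its reflections, we get $\eta(\alpha)\geqslant0$ for all roots $\alpha\in M'$ with $(\alpha,\psi)>0$. By \eqref{replace}, the same holds for all $\alpha\in\Delta$ with $(\alpha,\psi)>0$. The cone of these roots contains $\psi-\cP$. Thus $\eta$ attains its maximum on $\cP$ at the interior point $\nu$, and $\eta=0$.

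It follows that $\nu$ is interior to $\Conv(W_{M'}\psi)$, and a general point of $Z_{M',w}$ is stable. The irreducible set $\pi(Z_{M',w}\cap X^{ss})$ lies in $\Sigma$, contains $y$, and meets $\pi(X^s)$. Taking $y$ on only one component of $\Sigma$ proves the assertion.

Now move $\nu$ slightly into general position. We obtain a semistable set $X'$ with finite stabilizers such that $X^s\subset X'\subset X^{ss}$. By the quantization theorem (\cite[\S2]{MS}, \cite[Theorem 3.2, Remark 3.3]{Te}), $h(N)$ is the Euler characteristic of $L^N$ on the compact orbifold $[X'/\overline T]$. Kawasaki's formula \cite{Ka} gives
$$h(N)=\sum_{(t,Z)}\sigma_{t,Z}^N\int_{[Z/\overline T]}\exp(Nc_1(L))\,\Theta_{t,Z}.$$
Here $t\in\overline T$, $Z$ is a component of the fixed locus of $t$ in $X'$, and $t$ acts on $L|_Z$ by $\sigma_{t,Z}$. The class $\Theta_{t,Z}$ is independent of $N$. Its term of degree zero is $\det(1-t^{-1})^{-1}$, computed on the normal bundle of $Z$. A root sublattice of rank $r$ contains $2\Z^r$, so $t^2=1$. Hence $\sigma_{t,Z}=\pm1$, and the term of degree zero is $2^{-\operatorname{codim}Z}$.

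Write $h(N)=h_+(N)+(-1)^Nh_-(N)$ accordingly, and let $n=\dim\Sigma$. For a pair contributing to $h_-$ we have $\pi(Z)\subset\Sigma$. Its contribution has degree at most $\dim\pi(Z)$, since $L^2$ is the pullback of an ample bundle on $Y$. If $\dim\pi(Z)=n$, then $\pi(Z)$ is a component of $\Sigma$, so $Z$ meets $X^s$. In this case $\dim[Z/\overline T]=n$, and the coefficient of $N^n$ is
$$\frac{2^{-\operatorname{codim}Z}}{n!}\int_{[Z/\overline T]}c_1(L)^n>0.$$
Such pairs exist, because the sets $\pi(Z)$ with $\sigma_{t,Z}=-1$ cover $\Sigma\cap\pi(X^s)$. Hence $h_-\ne0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Write $(a,b,c,d)$, or $abcd$ for a root, instead of $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$. Then $\rho=(8,15,21,11)$ and
$$\chi-\nu=(19,27,69,14)=\tfrac{17}3(1000)+\tfrac13(0122)+\tfrac{40}3(1221)+\tfrac{125}3(0010).$$
Let $M$ be generated by these four independent roots. By Remark \ref{test}, the pair $(M,1)$ is admissible. So $e(\chi-\nu)\in M$, and $3$ divides $e$.

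To study $h$ we use Kostant's formula
$$h(N)=\sum_{w\in W}\sgn(w)\,\wp(N\tau_w+w\rho-\rho),\qquad\tau_w=w\chi-\nu,$$
where $\wp$ is the partition function of $\Delta^+$. It is enough to consider large $N$. A term vanishes if $\tau_w$ has a negative coordinate. This excludes all $w$ involving $s_3$, since $70>69$. There remain eight elements $w\in\{1,s_1,s_2,s_2s_1\}\cdot\{1,s_4\}$. For them $\tau_w=(a,b,69,d)$, where, respectively,
$$(a,b)=(19,27),\ (6,27),\ (19,14),\ (6,1),\qquad d=14,\ 10.$$

We recall the formula of Brion and Vergne \cite[\S3]{BV}. Let $t$ run over the characters of $Q$ for which $\Delta_t=\Delta\cap\ker t$ has full rank. Let $f_t$ be the density of the image of Lebesgue measure under the summation map $\mathbb R_+^{\Delta_t^+}\to\Xi_{\mathbb R}$, where $Q$ has covolume one. On each chamber of the cone of positive roots, $f_t$ is a polynomial. For $\beta\in Q$ in the closure of the chamber, these polynomials satisfy
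$$\wp(\beta)=\sum_tt(\beta)\Bigl(\prod_{\alpha\in\Delta_t^+}\frac{\partial_\alpha}{1-\exp(-\partial_\alpha)}\prod_{\alpha\in\Delta^+\setminus\Delta_t}\frac1{1-t(\alpha)^{-1}\exp(-\partial_\alpha)}\,f_t\Bigr)(\beta).$$
Thus the pair $(t,w)$ contributes to $h(N)$ a polynomial multiplied by $t(\tau_w)^N$. As in the proof of Lemma \ref{lattice}, the order of $t$ is $1$ or one of the numbers $m_i\in\{2,3,4\}$. Let $\zeta=(-1+\sqrt{-3})/2$. Since $h$ is real, it suffices to show that the coefficient of $\zeta^N$ vanishes.

Let $t$ have order $3$. Then $\Delta_t$ is the sum of a long and a short system of type $A_2$, and it generates a lattice of index $3$ in $Q$. Let $x_1,x_2$ and $y,z$ be the coordinates with respect to its long and its short simple roots. Then $f_t=\frac13\min(x_1,x_2)\min(y,z)$ where these coordinates are positive, and $f_t=0$ elsewhere. The operator in the formula equals $\kappa_t\exp(\partial_\rho)R_t$, where
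\begin{gather*}
\kappa_t=\prod_{\alpha\in\Delta^+\setminus\Delta_t}(1-t(\alpha)^{-1})^{-1},\\
R_t=\prod_{\alpha\in\Delta_t^+}\frac{\partial_\alpha/2}{\sinh(\partial_\alpha/2)}\prod_{\alpha\in\Delta,\ t(\alpha)=\zeta}\frac{1-\zeta^{-1}}{\exp(\partial_\alpha/2)-\zeta^{-1}\exp(-\partial_\alpha/2)}.
\end{gather*}
The series $R_t$ has constant term $1$ and is invariant under the Weyl group $S_3\times S_3$ of $\Delta_t$. The polynomials representing $f_t$ lie in the tensor product of the two reflection representations. This irreducible representation does not occur in degrees $0$ and $1$, so $R_t$ fixes these polynomials. The term of $t$ in $\wp(\beta)$ is therefore $t(\beta)\kappa_t$ times the value of the polynomial at $\beta+\rho$.

All positive roots other than $\alpha_3$ satisfy $c\leqslant2b+d$, whereas our eight vectors $\tau_w$ satisfy $c>2b+d$. So $f_t$ vanishes near $\tau_w$ unless $\alpha_3\in\Delta_t$. In that case let $z$ be the coefficient of $\alpha_3$. The same inequality shows that $z>y$ at $\tau_w$ whenever $x_1,x_2,y$ are positive. The root $\alpha_3$ lies in four short subsystems of type $A_2$. They give the characters $t=\zeta^{\pm\ell}$ listed below.
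$$
\begin{array}{c|c|c|c|c}
\ell&\text{other simple roots}&3x_1&3x_2&3y\\ \hline
b&1000,\ 1342,\ 0001&3a-b&b&3d-2b\\
b+d&1000,\ 0122,\ 1221&3a-2b+d&2d-b&2b-d\\
a+b+d&1220,\ 0122,\ 1111&2b-a-d&b+d-2a&4a-2b+d\\
a+b-d&1220,\ 1122,\ 0111&a+b-d&2a-b+d&2b+d-4a
\end{array}
$$
Substitute the eight vectors $\tau_w$. In all but six of the $32$ cases, either $\ell(\tau_w)$ is divisible by $3$ or one of $x_1,x_2,y$ is negative. In the six remaining cases, shown in the next table, we have $x_1>x_2>0$ and $y>0$. There $f_t=x_2y/3$ near $\tau_w$.

The form $b$ is congruent to $1$ modulo $3$ on $12$ positive roots, and to $-1$ on $6$. For $b+d$ these numbers are $11$ and $7$. Hence $3^9\kappa_t=-1$ for $t=\zeta^{\pm b}$, and $3^9\kappa_t=\zeta^{\mp1}$ for $t=\zeta^{\pm(b+d)}$. Choosing the sign so that $t(\tau_w)=\zeta$, we obtain:
$$
\begin{array}{c|c|c|c}
t&w&3^9\kappa_t\sgn(w)\,t(w\rho-\rho)&9x_2y\ \text{ at }\ N\tau_w+w\rho\\ \hline
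\zeta^{-b}&s_2&\zeta&(14N+14)(14N+5)\\
\zeta^{-b}&s_2s_4&-\zeta&(14N+14)(2N+2)\\
\zeta^{b}&s_2s_1&-\zeta&(N+13)(40N+7)\\
\zeta^{b}&s_2s_1s_4&\zeta&(N+13)(28N+4)\\
\zeta^{-b-d}&1&\zeta&(N+7)(40N+19)\\
\zeta^{b+d}&s_2&-\zeta&(14N+8)(14N+17)
\end{array}
$$
The coefficient of $\zeta^N$ in $h(N)$ is $3^{-12}$ times the sum of the products of the last two columns. The first four rows give $\zeta(156N^2+51N+3)$, and the last two give $-\zeta(156N^2+51N+3)$. The sum is zero.
\end{proof}

\begin{example}
Question 4.3 of \cite{BJK} asks whether the least $d\geqslant1$ with $d(\chi-\nu)\in\Gamma$ is a period of $h$, and whether it is the minimal one. Both statements fail in type $C_2$, where $\Gamma=\widehat Q_1=2\Z^2$.

For $\chi=(3,2)$ and $\nu=(1,0)$ we have $d=1$. But the conjugate $(0,1)$ of $\nu$ lies in the rectangle $\Conv(\widehat W_1\chi)$, and $\chi-(0,1)\notin\widehat Q_1$. So $e=2$, and the minimal period is $2$.

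For $\chi=(4,0)$ and $\nu=(1,1)$ we have $d=2$, while $V(N\chi)=S^{4N}\C^4$ gives $h(N)=N+1$.
\end{example}

\begin{remark}
For the exceptional groups, Theorem \ref{period} determines $e$ but not the minimal period. In particular, we do not decide whether the two coincide for these groups when $\nu=0$.
\end{remark}

\end{document}
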